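\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Isolated singularities with a log-type nonlinearity]{A short proof of the exact behavior around an isolated singularity for a log-type nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 3$, $\frac{n}{n-2}<\alpha<\frac{n+2}{n-2}$ and $\beta\in\R$. Ghergu, Kim and Shahgholian showed that a nonnegative solution of
\[
-\Delta u=u^\alpha|\log u|^\beta\quad\text{in }B_1\setminus\{0\}
\]
whose singularity is not removable is asymptotic to an explicit multiple of
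$|x|^{-\frac{2}{\alpha-1}}(\log\frac1{|x|})^{-\frac{\beta}{\alpha-1}}$.
We give a short, self-contained proof. It uses only the maximum principle, the Kelvin transform and interior estimates for Poisson's equation. No symmetry theorem or Liouville theorem is quoted.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Denote by $B_r(x)$ the open ball of radius $r$ about $x$ in $\R^n$, $n\geq3$, and put $B_r=B_r(0)$. We consider nonnegative functions $u\in C^2(B_1\setminus\{0\})$ that satisfy
\begin{equation}\label{eq:main}
-\Delta u=u^\alpha|\log u|^\beta\quad\text{in }B_1\setminus\{0\}
\end{equation}
at every point, where
\begin{equation}\label{eq:range}
\frac{n}{n-2}<\alpha<\frac{n+2}{n-2}\quad\text{and}\quad\beta\in\R.
\end{equation}
The right side of \eqref{eq:main} is read as $0$ where $u=0$. When $\beta<0$ it is infinite at $u=1$, so a solution omits that value. As in \cite{GKS}, a solution is {\it singular} if it is unbounded near the origin. The singularity is {\it removable} if $u$ is bounded near the origin and satisfies the equation in all of $B_1$ in the sense of distributions.

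The following theorem is due to Gidas and Spruck \cite{GS} for $\beta=0$, and to Ghergu, Kim and Shahgholian \cite{GKS} in general. Our purpose is to prove it in a simpler way.

\begin{theorem}\label{th1}
Under \eqref{eq:range}, every nonnegative solution $u$ of \eqref{eq:main} has one of the following properties:
\begin{enumerate}[(i)]
\item the singularity at the origin is removable;
\item $u$ is singular and
\begin{equation}\label{eq:asymp}
u(x)=(A+o(1))\,|x|^{-\frac{2}{\alpha-1}}\left(\log\frac1{|x|}\right)^{-\frac{\beta}{\alpha-1}}\quad\text{as }x\ra0,
\end{equation}
where
\[
A=\left[\left(\frac{2}{\alpha-1}\right)^{1-\beta}\left(n-2-\frac{2}{\alpha-1}\right)\right]^{\frac1{\alpha-1}}.
\]
\end{enumerate}
In case {\rm(i)}, $u$ extends to a $C^2$ solution in $B_1$, except possibly when $\beta<0$ and $u<1$.
\end{theorem}

The exception in the last sentence cannot be dropped; see Remark \ref{remark:example}.

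The proof in \cite{GKS} starts from the asymptotic symmetry theorem of Caffarelli, Gidas and Spruck \cite[Theorem 1.1]{CGS}, for which C. Li \cite{L} and, recently, Du and Yang \cite{DY} have given other proofs. It then studies a second order equation with logarithmic coefficients for the rescaled spherical average, and estimates three derivatives of that average. Two observations allow us to dispense with both parts.

First, symmetry is needed only for blow-up limits, which solve a pure power equation in $\R^n\setminus\{0\}$. Such a solution can be compared with its Kelvin transform {\it inside} a ball, where it is bounded, so that neither the Hopf lemma nor any analysis at infinity is required. The resulting symmetry also yields, in one line, the Liouville theorem behind the upper bound for $u$. Second, the averaged equation is a damped oscillator with an explicit {\it strict} Lyapunov function. Its error terms therefore only have to tend to zero. They need not be computed, integrated or differentiated.

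Most of the ingredients have a history. Theorem \ref{theorem:sym} below is known \cite{GS,CGS}. We prove it by the method of moving spheres \cite{LZ,YL} and the maximum principle for sets of small measure \cite{BN}, two tools that are also combined, for example, in \cite{FKT}. Lemma \ref{lemma:upper} is a rescaling argument of the type used in \cite{PQS}, and Souplet \cite{S} has obtained such bounds for all subcritical, superlinear, regularly varying nonlinearities. Our Lyapunov function is the sum of two classical ones, the mechanical energy and the energy in Li\'enard's variables. Closest in outline is the work of Xu and Yang \cite{XY} on a pure power equation with a drift, which builds on \cite{GKS2}. They use blow-up, the theorems of \cite{GS,CGS} as quoted inputs, and a monotonicity formula. The two-step barrier argument that ends our proof is essentially the one in their removability lemma.

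The logarithm enters our argument only through the two limits \eqref{eq:limits}. As a result, the same proof covers the products of iterated logarithms proposed in \cite{GKS}; see Remark \ref{remark:iterated}.

Below, $C$ is a positive constant that may depend on the solution and may change from line to line. We set
\[
m=\frac{2}{\alpha-1},\qquad a=2m-(n-2),\qquad b=m(n-2-m),
\]
so that the condition on $\alpha$ in \eqref{eq:range} says that $a>0$ and $b>0$.

\section{Behavior near a Non-Removable Singularity}\label{section:proof}

We shall use the maximum principle in the following form.
\begin{enumerate}
\item[(MP)] Let $D$ be a bounded open set and $S\subset\p D$ a finite set. Let $w$ be subharmonic in $D$, with $\limsup w\leq c$ at each point of $\p D\setminus S$ and $w(y)\leq o(|y-p|^{2-n})$ as $y\ra p\in S$. Then $w\leq c$ in $D$.
\end{enumerate}
This is the usual principle applied to $w-\eps\sum_{p\in S}|y-p|^{2-n}$, with $\eps\ra0$.

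\begin{theorem}\label{theorem:sym}
Let $v\in C^2(\R^n\setminus\{0\})$ be a nonnegative solution of
\begin{equation}\label{eq:power}
-\Delta v=bv^\alpha.
\end{equation}
Then $v$ is radial. If $v$ is a $C^2$ solution in all of $\R^n$, then $v\equiv0$.
\end{theorem}

\begin{proof}
By the strong maximum principle we may assume $v>0$. Fix $x\neq0$ and $0<R<|x|$. For $0<\lambda\leq R$ let
\[
\kappa=\frac{\lambda}{|y-x|},\qquad y^\lambda=x+\kappa^2(y-x),\qquad v_\lambda(y)=\kappa^{n-2}v(y^\lambda).
\]
The Kelvin transform $v_\lambda$ is defined off the two-point set $S_\lambda=\{x,0^\lambda\}$, and it equals $v$ on $\p B_\lambda(x)$. In $B_\lambda(x)\setminus S_\lambda$ we have $\kappa>1$, and hence
\begin{equation}\label{eq:kelvin}
-\Delta v_\lambda=b\kappa^{n+2-\alpha(n-2)}v_\lambda^\alpha>bv_\lambda^\alpha.
\end{equation}
We claim that the open set $D_\lambda=\{y\in B_\lambda(x)\setminus S_\lambda: v(y)>v_\lambda(y)\}$ is empty.

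Suppose $D_\lambda\neq\emptyset$. Put $w=v-v_\lambda$ and $M=\sup_{D_\lambda}w$, which is finite because $w\leq v$. By \eqref{eq:kelvin}, $-\Delta w\leq KM$ in $D_\lambda$, where $K=b\alpha\sup_{B_R(x)}v^{\alpha-1}$. The Newtonian potential $N$ of the characteristic function of $D_\lambda$ satisfies $-\Delta N=1$ in $D_\lambda$ and $0\leq N\leq C_n|D_\lambda|^{2/n}$. Since $w=0$ on $\p D_\lambda\setminus S_\lambda$, (MP) gives $w\leq KMN$, and so $1\leq C_nK|D_\lambda|^{2/n}$. Thus there is $\delta>0$ such that
\begin{equation}\label{eq:gap}
D_\lambda=\emptyset\quad\text{or}\quad|D_\lambda|\geq\delta,\qquad\text{for every }\lambda\in(0,R].
\end{equation}

The set of $\lambda\in(0,R]$ with $D_\lambda=\emptyset$ is closed by continuity, and it contains all small $\lambda$ by \eqref{eq:gap}. It is also open. Indeed, if $D_\lambda=\emptyset$, then $v<v_\lambda$ in $B_\lambda(x)\setminus S_\lambda$, since a point of equality would be a maximum of $v-v_\lambda$ at which $\Delta(v-v_\lambda)>0$ by \eqref{eq:kelvin}. By dominated convergence $|D_\mu|\ra0$ as $\mu\ra\lambda$, and \eqref{eq:gap} gives $D_\mu=\emptyset$ for $\mu$ near $\lambda$. This proves the claim.

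Letting $\lambda=R\ra|x|$, we obtain $v\leq v_{|x|}$ in $B_{|x|}(x)\setminus\{x\}$. Now take $x=\lambda e$ with $|e|=1$, and let $\lambda\ra\infty$. A point $y$ with $y\cdot e>0$ eventually lies in $B_\lambda(x)$, while $\kappa\ra1$ and $y^\lambda\ra y-2(y\cdot e)e$. Therefore
\[
v(y)\leq v(y-2(y\cdot e)e)\quad\text{whenever }y\cdot e>0.
\]
For distinct $y,y'$ with $|y|=|y'|$, the choice $e=\frac{y-y'}{|y-y'|}$ gives $v(y)\leq v(y')$. Hence $v$ is radial.

A solution in all of $\R^n$ is thus radial about every point, so it is constant, and the constant is $0$.
\end{proof}

We turn to \eqref{eq:main}, which we write as $-\Delta u=h(u)u$ with $h(s)=s^{\alpha-1}|\log s|^\beta$. If $\beta<0$, then either $u<1$ everywhere or $u>1$ everywhere. In the second case (MP), applied to $-u$, gives
\begin{equation}\label{eq:above1}
u\geq\min_{\p B_{1/2}}u>1\quad\text{in }B_{1/2}\setminus\{0\}.
\end{equation}

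In the four lemmas below, $u$ is a singular solution, considered in $B_{1/2}\setminus\{0\}$. If $\beta<0$, then \eqref{eq:above1} holds, and we redefine $h$ to be constant on $[0,\min_{\p B_{1/2}}u]$. Thus, for every $\beta$, the function $h$ is continuous and nonnegative on $[0,\infty)$, and it increases to infinity for large $s$. Let
\[
\phi(r)=Ar^{-m}\left(\log\frac1r\right)^{-\frac{\beta}{\alpha-1}}.
\]
Then, as $r\ra0$,
\begin{equation}\label{eq:limits}
-\frac{r\phi'(r)}{\phi(r)}\ra m\qquad\text{and}\qquad r^2h(s\phi(r))\ra bs^{\alpha-1},
\end{equation}
the latter uniformly for $s$ in bounded subsets of $[0,\infty)$. The first limit is immediate. The second is uniform on compact subsets of $(0,\infty)$, because $\log(s\phi(r))/\log\frac1r\ra m$ and $A^{\alpha-1}m^\beta=b$. It remains uniform down to $s=0$ because, given $\eps>0$, we have $h(s\phi(r))\leq h(\eps\phi(r))$ for all $s\in[0,\eps]$ once $r$ is small.

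Fix $\tau\in(m,n-2)$. By the first limit, $\phi(r)\ra\infty$ and $r^\tau\phi(r)\ra0$ as $r\ra0$, and
\begin{equation}\label{eq:doubling}
1\leq\frac{\phi(r)}{\phi(d)}\leq\left(\frac dr\right)^\tau\quad\text{for $0<r\leq d$ and $d$ small}.
\end{equation}

\begin{lemma}\label{lemma:compact}
Let $\Omega$ be $\R^n$ or $\R^n\setminus\{0\}$, and let $y_k\ra0$ and $r_k\ra0^+$. Suppose that on each compact subset of $\Omega$ the functions
\[
v_k(z)=\frac{u(y_k+r_kz)}{\phi(r_k)}
\]
are defined and uniformly bounded for large $k$. Then $\Delta v_k+bv_k^\alpha\ra0$ locally uniformly, and a subsequence of $v_k$ converges in $C^1_{\rm loc}(\Omega)$ to a nonnegative $C^2$ solution of \eqref{eq:power} in $\Omega$.
\end{lemma}

\begin{proof}
Since $-\Delta v_k=r_k^2h(v_k\phi(r_k))v_k$, the first assertion follows from \eqref{eq:limits}. In particular $v_k$ and $\Delta v_k$ are locally bounded, so interior estimates bound $v_k$ in $C^{1,1/2}_{\rm loc}(\Omega)$. Any limit solves \eqref{eq:power} weakly, and it is $C^2$ by Schauder's theory.
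\end{proof}

\begin{lemma}\label{lemma:upper}
We have $u(x)\leq C\phi(|x|)$ near the origin.
\end{lemma}

\begin{proof}
Suppose that $u(x_k)/\phi(|x_k|)\ra\infty$ for some $x_k\ra0$. In $B_{|x_k|/2}(x_k)$, let $d(y)$ be the distance to the boundary. The function $u/\phi(d)$ tends to zero at the boundary, so it attains its maximum at some point $y_k$. Put $d_k=d(y_k)$. By \eqref{eq:doubling},
\[
\frac{u(y_k)}{\phi(d_k)}\geq\frac{u(x_k)}{\phi(|x_k|/2)}\ra\infty.
\]
Choose $r_k<d_k$ with $\phi(r_k)=u(y_k)$. Then $d_k/r_k\ra\infty$, again by \eqref{eq:doubling}. For $|y-y_k|\leq d_k/2$ we have $d(y)\geq d_k/2$, whence
\[
u(y)\leq u(y_k)\frac{\phi(d_k/2)}{\phi(d_k)}\leq2^\tau\phi(r_k).
\]
So Lemma \ref{lemma:compact} applies with $\Omega=\R^n$. It produces an entire solution of \eqref{eq:power} with $v(0)=1$, contrary to Theorem \ref{theorem:sym}.
\end{proof}

Write $t=\log\frac1r$, let $U(t)$ be the average of $u$ over $\p B_r$, and define
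\[
X(t)=\frac{U(t)}{\phi(r)},\qquad Y(t)=\frac{\dot U(t)-mU(t)}{\phi(r)},
\]
where a dot denotes $\frac{d}{dt}$. Also let $g(X)=b(X^\alpha-X)$.

\begin{lemma}\label{lemma:ode}
As $t\ra\infty$, the functions $X$ and $Y$ remain bounded,
\begin{equation}\label{eq:radial}
u(x)=(X(t)+o(1))\,\phi(r)\quad\text{uniformly for }|x|=r,
\end{equation}
and
\begin{equation}\label{eq:system}
\dot X=Y+o(1),\qquad\dot Y=-aY-g(X)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:upper} and \eqref{eq:doubling}, the functions $u_r(z)=u(rz)/\phi(r)$ are locally bounded in $\R^n\setminus\{0\}$ as $r\ra0$. By Lemma \ref{lemma:compact} and Theorem \ref{theorem:sym}, every sequence $r_k\ra0$ has a subsequence along which $u_r$ converges in $C^1_{\rm loc}$ to a radial function. Hence, on $\p B_1$, both $u_r$ and $\nabla u_r$ remain bounded and the oscillation of $u_r$ tends to zero. This gives the bounds on $X$ and $Y$, as well as \eqref{eq:radial}.

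In polar coordinates, $(\ddot U-(n-2)\dot U)/\phi$ is the average of $\Delta u_r$ over $\p B_1$. By Lemma \ref{lemma:compact} and \eqref{eq:radial}, this average is $-bX^\alpha+o(1)$. Since $\dot\phi/\phi=m+o(1)$ and $\dot U/\phi=Y+mX$, we find $\dot X=Y+o(1)$ and
\[
\dot Y=(n-2-m)(Y+mX)-bX^\alpha-mY+o(1),
\]
which is \eqref{eq:system}.
\end{proof}

\begin{lemma}\label{lemma:limit}
As $t\ra\infty$, either $X(t)\ra0$ or $X(t)\ra1$.
\end{lemma}

\begin{proof}
Consider the functions
\[
L=\frac12Y^2+\frac12\big(Y+a(X-1)\big)^2+2\int_0^Xg(s)\,ds,\qquad Q=Y^2+(X-1)g(X).
\]
For $X\geq0$ we have $Q\geq0$, and $Q$ vanishes only at $(X,Y)=(0,0)$ and $(1,0)$. By Lemma \ref{lemma:ode},
\begin{equation}\label{eq:lyapunov}
\dot L=-Y(aY+g)-\big(Y+a(X-1)\big)g+2gY+o(1)=-aQ+o(1).
\end{equation}

The bounded function $L$ has a limit as $t\ra\infty$. Otherwise, pick a level $\ell$ strictly between its lower and upper limits, and different from its values at the two zeros of $Q$. There are times $t_k\ra\infty$ at which $L=\ell$ and $\dot L\geq0$. Along them $Q\ra0$ by \eqref{eq:lyapunov}, so $(X,Y)$ accumulates at a zero of $Q$ where $L=\ell$. This contradicts the choice of $\ell$.

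Integrating \eqref{eq:lyapunov} now shows that $\int_t^{t+1}Q\ra0$. Since $\dot Q$ is bounded, $Q\ra0$. Thus the only possible limit points of $X$ are $0$ and $1$, and the continuous function $X$ converges to one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $u$ be singular. If $X\ra1$, then \eqref{eq:radial} is \eqref{eq:asymp}. By Lemma \ref{lemma:limit}, it remains to exclude $X\ra0$.

In that case $u=o(\phi)$. Hence $|x|^\tau u\ra0$ and, by \eqref{eq:limits}, $|x|^2h(u)\ra0$ as $x\ra0$. Let $\sigma=\frac1{\alpha+1}$. Both $\sigma$ and $\tau$ lie in $(0,n-2)$, and $-\Delta|x|^{-p}=p(n-2-p)|x|^{-p-2}$. So there is $\rho>0$ such that, for every $\eps>0$, the function $w=|x|^{-\sigma}+\eps|x|^{-\tau}$ satisfies
\[
-\Delta w>h(u)w\quad\text{in }B_\rho\setminus\{0\}.
\]
The quotient $u/w$ tends to zero at the origin. It cannot have an interior maximum $c>0$, since at that point $u-cw$ would have a maximum and $\Delta(u-cw)>0$. Therefore $u\leq Cw$ with $C=\rho^\sigma\max_{\p B_\rho}u$, and letting $\eps\ra0$ gives $u\leq C|x|^{-\sigma}$. It follows that
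\[
-\Delta u\leq C(1+u^{\alpha+1})\leq\frac{C}{|x|}\quad\text{in }B_\rho\setminus\{0\}.
\]
Thus $u+C|x|$ is subharmonic there, and it is bounded by (MP). This is impossible for a singular solution, and (ii) is proved.

Now let $u$ be bounded near the origin. Take $0\leq\eta\in C_c^\infty(B_1)$ and $\zeta_\eps(x)=\zeta(|x|/\eps)$, where $\zeta$ is smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then
\[
\int u^\alpha|\log u|^\beta\eta\zeta_\eps\,dx=-\int u\,\Delta(\eta\zeta_\eps)\,dx=-\int u\,\Delta\eta\,dx+O(\eps^{n-2}).
\]
Monotone convergence gives (i). Finally, unless $\beta<0$ and $u<1$, the values of $u$ near the origin lie in a compact interval on which $s^\alpha|\log s|^\beta$ is H\"older continuous; for $\beta<0$ this uses \eqref{eq:above1}. Interior regularity then gives first $u\in C^1(B_1)$ and then $u\in C^2(B_1)$.
\end{proof}

The proof is complete, and the next two remarks are not needed for it.

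\begin{remark}\label{remark:iterated}
For singular solutions we used only that $h$ is continuous, that $0\leq h(s)\leq C(1+s^\alpha)$, and that \eqref{eq:limits} holds. Let $h\geq0$ be continuous on $[0,\infty)$ and equal to $s^{\alpha-1}f(s)$ for large $s$, where $f$ is a finite product of real powers of $\log s$, $\log\log s$, and so on. Then \eqref{eq:limits} holds, for the same reasons as before, with $\phi(r)=r^{-m}(b/f(r^{-m}))^{\frac1{\alpha-1}}$. Hence every nonnegative singular solution of $-\Delta u=h(u)u$ satisfies $u(x)/\phi(|x|)\ra1$ as $x\ra0$.
\end{remark}

\begin{remark}\label{remark:example}
When $\beta<0$ and $u<1$, a bounded solution need not have a $C^2$ extension, nor the $C^1$ extension asserted at the end of the proof in \cite{GKS}. Let $\gamma=\frac2{1-\beta}$ and $F(v)=(1-v)^\alpha|\log(1-v)|^\beta$. On $(0,\frac12]$ the function $F$ is decreasing and comparable to $v^\beta$, with constants depending only on $\beta$, since $\alpha<5$. Let $v$ be the radial solution of $\Delta v=F(v)$ with $v(0)=\eps$. As long as $v\leq\frac12$,
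\[
v'(r)=r^{1-n}\int_0^rs^{n-1}F(v(s))\,ds\geq\frac rnF(v(r)).
\]
The inequality gives $v\geq c(r/\sqrt n)^\gamma$. Inserting this in the integral gives $v\leq\eps+C(r/\sqrt n)^\gamma$, where $c,C>0$ depend only on $\beta$. For large $n$ and small $\eps$, these bounds persist on $[0,1]$. Along a sequence $\eps\ra0$, the functions $1-v$ then converge to a solution $u$ of \eqref{eq:main} with $1-u$ comparable to $|x|^\gamma$. This solution is not $C^2$ at the origin, and it is not $C^1$ there if $\beta\leq-1$.
\end{remark}

\end{document}
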